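\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The classification of quaternionic contact solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the left invariant quaternionic contact structures on completely solvable Lie groups of every dimension $4n+3$. There are two flat examples, two exceptional ones, and a family which corresponds to the Alekseevsky spaces through special K\"ahler geometry. Moreover, every quaternionic contact manifold with a transitive solvable group of automorphisms is locally equivalent to one of these groups. In particular, the quaternionic Heisenberg group is the only nilpotent example in any dimension. In dimension seven there are exactly six completely solvable examples, three more than previously listed.
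\end{abstract}

\noindent{\small\textbf{2020 MSC classification}: 53C26; 53C30; 22E25}

\section{Introduction}

A \emph{quaternionic contact} (qc) structure on a manifold of dimension $4n+3$ is a distribution $H$ of rank $4n$ which is locally the kernel of three $1$-forms $\eta=(\eta_1,\eta_2,\eta_3)$ with
\[
d\eta_s|_H=\omega_s=g(I_s\cdot,\cdot).
\]
Here $g$ is a metric on $H$ and $I_1,I_2,I_3=I_1I_2$ are orthogonal complex structures. The frame $\eta$ is determined up to a scaling and a rotation. Biquard \cite{Biq} introduced these structures as conformal infinities of quaternionic K\"ahler metrics. In dimension seven we always assume the integrability condition of Duchemin \cite{D}, which is recalled in \eqref{reeb}. We call a qc structure \emph{flat} if it is locally equivalent to the quaternionic Heisenberg group.

Explicit non-flat examples were found on seven dimensional Lie groups in \cite{AFISV,CFS}. Conti, Fern\'andez and Santisteban \cite{CFS} then took up the classification of solvable Lie groups with a left invariant qc structure. They considered seven dimensional Lie algebras with a full flag of ideals, that is, \emph{completely solvable} ones, and obtained a list of three. To our knowledge there is no classification in higher dimensions, even for nilpotent groups. In this article we solve the problem in all dimensions.

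By a \emph{qc Lie algebra} we mean a Lie algebra with a subspace $H$ which defines a left invariant qc structure; isomorphisms are required to preserve $H$. The first three algebras in our list have a coframe $e^1,\dots,e^{4n},\eta_1,\eta_2,\eta_3$, with $H=\ker\eta$ and
\[
\omega_1=e^{12}+e^{34}+\cdots,\quad \omega_2=e^{13}+e^{42}+\cdots,\quad \omega_3=e^{14}+e^{23}+\cdots.
\]
They are the quaternionic Heisenberg algebra $\lie q_n$ and two others:
\begin{align}
\lie q_n:\quad& de^\alpha=0,\qquad d\eta_s=\omega_s;\notag\\
\lie r^2_n:\quad& de^\alpha=-e^1\wedge e^\alpha,\qquad d\eta_s=\omega_s-2e^1\wedge\eta_s;\label{r2}\\
\lie r^3_n:\quad& de^1=0,\quad de^2=-e^{12},\quad de^3=-e^{13},\quad de^4=-2e^{14}+e^{23},\label{r3}\\
& de^\alpha=-\tfrac32e^1\wedge e^\alpha\ \ (\alpha>4),\qquad d\eta_s=\omega_s-3e^1\wedge\eta_s.\notag
\end{align}
The fourth, $\lie r^4_n$, has a coframe made of real forms $\tau,A,\psi_0$ and complex forms $\zeta,\psi,\eps^\alpha,\phi_\alpha$, $1\le\alpha\le n-1$. Summing over repeated Greek indices, its equations are
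\begin{equation}\label{r4}
\begin{aligned}
d\tau&=0,\qquad d\zeta=\tau\wedge\zeta,\qquad d\eps^\alpha=\tau\wedge\eps^\alpha,\\
dA&=2\tau\wedge A-2i\zeta\wedge\bar\zeta-i\eps^\alpha\wedge\bar\eps^\alpha,\qquad d\phi_\alpha=2\tau\wedge\phi_\alpha+\zeta\wedge\bar\eps^\alpha,\\
d\psi&=3\tau\wedge\psi-iA\wedge\zeta+\eps^\alpha\wedge\phi_\alpha,\\
d\psi_0&=4\tau\wedge\psi_0+\im(\bar\zeta\wedge\psi)+\tfrac i2\phi_\alpha\wedge\bar\phi_\alpha,
\end{aligned}
\end{equation}
and $H=\ker(\psi+\frac12\zeta)\cap\ker(\psi_0-\frac12A)$. The superscript in $\lie r_n^k$ is the step of the nilradical.

The remaining algebras come from special K\"ahler geometry. Let $\lie s$ be a solvable K\"ahler Lie algebra of dimension $2n$, with a unitary coframe $\eps^\alpha$ and Levi-Civita connection $\pi$, so that $d\eps^\alpha=-\pi^\alpha_\beta\wedge\eps^\beta$. Let $A\in\lie s^*$ satisfy $dA=-i\eps^\alpha\wedge\bar\eps^\alpha$, and let $C_{\alpha\beta\gamma}$ be a symmetric tensor. Adjoin complex forms $\theta,\phi_\alpha$ and a real form $\eta_0$ with
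\begin{equation}\label{gs}
\begin{aligned}
d\theta&=iA\wedge\theta+\eps^\alpha\wedge\phi_\alpha,\\
d\phi_\alpha&=\pi^\beta_\alpha\wedge\phi_\beta+iA\wedge\phi_\alpha+\bar\eps^\alpha\wedge\theta+C_{\alpha\beta\gamma}\eps^\beta\wedge\bar\phi_\gamma,\\
d\eta_0&=\tfrac i2(\phi_\alpha\wedge\bar\phi_\alpha-\theta\wedge\bar\theta).
\end{aligned}
\end{equation}
The condition $d^2=0$ says that $(A,C)$ is a left invariant projective special K\"ahler structure (compare \cite{MS,Man}). When it holds we call $\lie s$ \emph{special K\"ahler}. Then \eqref{gs} defines an extension $\lie g(\lie s)$ of $\lie s$ by the Heisenberg algebra of dimension $2n+3$, and we put $H=\ker\theta\cap\ker(\eta_0-\frac12A)$. We call $\lie s$ \emph{normal} if $\lie g(\lie s)$ is completely solvable.

\begin{theorem}\label{main1}
Up to isomorphism, the completely solvable qc Lie algebras of dimension $4n+3$ are
\[
\lie q_n,\qquad \lie r^2_n,\qquad \lie r^3_n,\qquad \lie r^4_n,\qquad \lie g(\lie s),
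\]
where $\lie s$ is a normal special K\"ahler Lie algebra of dimension $2n$. Algebras of different types are not isomorphic, and only the first two are flat.
\end{theorem}

\begin{theorem}\label{main2}
A qc manifold on which a solvable Lie group acts transitively by automorphisms is locally equivalent to one of the Lie groups of Theorem~\ref{main1}.
\end{theorem}

\begin{corollary}\label{cor}
The only nilpotent qc Lie algebra of dimension $4n+3$ is $\lie q_n$. Every unimodular solvable qc Lie algebra is flat; in particular, so is every left invariant qc structure on a solvable Lie group with a lattice. In dimension seven there are exactly six completely solvable qc Lie algebras.
\end{corollary}

The last family in Theorem~\ref{main1} is known explicitly. Adjoining a derivation to $\lie g(\lie s)$ gives the quaternionic K\"ahler Lie algebra of dimension $4n+4$ associated to $\lie s$ by the c-map \cite{FS}. By the classification of Alekseevsky \cite{Al}, completed in \cite{dWVP,Cor}, the normal $\lie s$ correspond in this way to the Alekseevsky spaces other than quaternionic hyperbolic space. We do not use that classification in the proofs. The groups of $\lie g(\lie s)$ also act with cohomogeneity one on the one-loop deformed c-map metrics \cite{CST}. The algebra $\lie r_n^3$ is built on a self-similar hyperk\"ahler $4$-manifold which appears in the list of Barberis \cite{Bar}. We have not found $\lie r_n^4$ in the literature.

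For $n=1$ the algebras $\lie g(\lie s)$ are the two non-nilpotent algebras of \cite{CFS}. The algebras $\lie r^2_1,\lie r^3_1,\lie r^4_1$ are missing from Proposition 3.1 of the arXiv version of that paper; see Section~\ref{seven}.

As in \cite{Al,CFS}, we start from a flag of ideals, but we only use its first two terms, regarded as vector fields preserving $H$. In Section~\ref{ideals} we show that they leave three possibilities. These lead to $\lie r^3_n$, $\lie g(\lie s)$ and $\lie r^4_n$ in Sections~\ref{hk}, \ref{sk} and \ref{exc} respectively. The theorems are proved in Section~\ref{class}, and Section~\ref{seven} treats dimension seven.

\section{Ideals of solvable qc Lie algebras}\label{ideals}

Each frame $\eta$ of a qc manifold $M$ has Reeb vector fields $\xi_1,\xi_2,\xi_3$, characterized by
\begin{equation}\label{reeb}
\eta_r(\xi_s)=\delta_{rs},\qquad (\xi_r\hook d\eta_s+\xi_s\hook d\eta_r)|_H=0.
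\end{equation}
Their existence is a theorem for $n>1$ \cite{Biq}, and is the integrability condition for $n=1$ \cite{D}. We extend $\omega_s$ and the forms $Y^\flat=g(Y,\cdot)$, $Y\in H$, by zero on the $\xi_s$. The horizontal gradient of a function $f$ is written $\nabla f$. Since $H$ is bracket generating, $\nabla f=0$ implies that $f$ is constant. Every endomorphism $T$ of $H$ is uniquely of the form $T_0+\sum I_sT_s$, where the $T_j$ commute with $I_1,I_2,I_3$.

A \emph{symmetry} is a vector field whose flow preserves $H$. A symmetry which is horizontal on an open set vanishes there, because $\omega_1$ is nondegenerate on $H$.

\subsection{One symmetry}

Let $X$ be a nowhere horizontal symmetry. We choose $\eta$ with $\eta(X)=(0,0,1)$, which determines $g$ and $\eta_3$, and we take $\eta_1,\eta_2$ invariant under $X$. Then $X\hook d\eta_s=0$, so $X=\xi_3$. By \eqref{reeb}, the forms $\theta=\eta_1+i\eta_2$ and $\eta_3$ satisfy
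\begin{equation}\label{str}
d\theta=\omega_1+i\omega_2+iA\wedge\theta,\qquad \hat\omega:=d\eta_3=\omega_3+c\,\eta_1\wedge\eta_2,
\end{equation}
where $c$ is a function and $A$ is a real $1$-form on the local quotient $M'$ of $M$ by $X$. Conversely, \eqref{str} implies \eqref{reeb}. Replacing $\theta$ by $e^{i\chi}\theta$ changes $A$ to $A+d\chi$. We put
\[
\rho=dA,\qquad b=\rho(\xi_1,\xi_2).
\]
Brackets are computed on $M'$. For $j=1,2$ we write $\cL_j$ for the Lie derivative along $\xi_j$ followed by projection to $H$.

\begin{lemma}\label{one}
\begin{enumerate}
\item[(i)] We have $\rho|_H=g((B+cI_3)\cdot,\cdot)$, where $B$ is skew and commutes with the $I_s$. Moreover,
\begin{align*}
\cL_1g&=g(I_2B\cdot,\cdot),&\cL_2g&=-g(I_1B\cdot,\cdot),\\
\cL_1I_1&=I_3B-A(\xi_1)I_2,&\cL_2I_1&=cI_3-A(\xi_2)I_2,\\
\cL_1I_2&=-cI_3+A(\xi_1)I_1,&\cL_2I_2&=I_3B+A(\xi_2)I_1,\\
\cL_1I_3&=-I_1B+cI_2,&\cL_2I_3&=-I_2B-cI_1.
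\end{align*}
\item[(ii)] For horizontal $Y$,
\begin{gather*}
[\xi_1,Y]=\cL_1Y+A(Y)\xi_2,\qquad [\xi_2,Y]=\cL_2Y-A(Y)\xi_1,\\
[\xi_1,\xi_2]=-I_3\nabla c+A(\xi_1)\xi_1+A(\xi_2)\xi_2,\\
\xi_1\hook\rho=(I_2\nabla c)^\flat+b\eta_2,\qquad \xi_2\hook\rho=-(I_1\nabla c)^\flat-b\eta_1.
\end{gather*}
\item[(iii)] If $\xi_1c=\xi_2c=0$, then $3I_3B\nabla c=c\nabla c-\nabla b$. If $c$ is constant, then $b$ is constant and $B^2=b-c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{str} gives
\begin{equation}\label{domega}
\begin{gathered}
d\omega_1=\rho\wedge\eta_2-A\wedge\omega_2,\qquad d\omega_2=-\rho\wedge\eta_1+A\wedge\omega_1,\\
d\omega_3=-dc\wedge\eta_1\wedge\eta_2-c(\omega_1\wedge\eta_2-\eta_1\wedge\omega_2).
\end{gathered}
\end{equation}
The vertical components of the brackets in (ii) follow from \eqref{str}. The rest of (ii) follows by evaluating \eqref{domega} on $(\xi_1,\xi_2,Y)$.

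For (i) and (iii) we may rotate $\theta$ so that $A$ vanishes at a given point. Write $\rho|_H=g(F\cdot,\cdot)$. Take an orthonormal frame $e_\alpha$ of $H$ in which the $I_s$ are constant, and define $T$ by $Te_\alpha=-\cL_1e_\alpha$. Then $\cL_1\omega_s$ corresponds to the endomorphism
\[
I_sT+T^*I_s=I_s(T_0+T_0^*)-(T_s-T_s^*)+\sum_{r\ne s}I_sI_r(T_r+T_r^*).
\]
By \eqref{domega} this equals $0$, $-F$, $cI_2$ for $s=1,2,3$. The first and third equations say that $T_0$ and $T_2$ are skew, $T_1=c/2$ and $T_3=0$. The second gives $F=B+cI_3$ with $B=2T_2$. Thus $T=T_0+\frac12I_2F$. Now $\cL_1g$ corresponds to $T+T^*$ and $\cL_1I_s=[I_s,T]$, which gives the left column of (i). The right column follows on replacing $\theta$ by $-i\theta$.

Let $\beta_j=(\xi_j\hook\rho)|_H$, so that $\beta_1=-dc\circ I_2$ and $\beta_2=dc\circ I_1$. The identity $d\rho(\xi_1,\xi_2,Y)=0$ reads
\[
(\cL_1\beta_2-\cL_2\beta_1+db)(Y)+g(FI_3\nabla c,Y)=0.
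\]
If $\xi_jc=0$, then $\cL_1\beta_2=-\cL_2\beta_1=dc\circ I_3B$ by (i), and the first formula of (iii) follows. If $c$ is constant, then so is $b$, and $L_{\xi_1}\rho=b\,d\eta_2$. On $H$ this says
\[
bI_2=\xi_1F+FT+T^*F=\xi_1B+[B,T_0]+I_2(B^2+c^2).
\]
Comparing the coefficients of $I_2$ gives $B^2=b-c^2$.
\end{proof}

\subsection{Two symmetries}

Let $X'$ be a symmetry commuting with $X$. It preserves $\eta_3$ and $g$, and it rotates $\theta$. Put $h=|\theta(X')|$ and $m=\eta_3(X')$. Cartan's formula gives
\begin{equation}\label{hol}
d(\theta(X'))-i\theta(X')A=-X'\hook(\omega_1+i\omega_2)\quad\text{on }H,\qquad dm=-X'\hook\hat\omega.
\end{equation}
In particular, if $h$ vanishes on a connected open set, then $X'$ is a constant multiple of $X$ there. Where $h>0$ we fix $\theta$ by the condition $\theta(X')=h$. Then $X'$ preserves $\theta$ and $A$. On $M'$ we write
\[
X'=h(\xi_1+\kappa),\qquad X''=h(\xi_2+I_3\kappa),\qquad u=\log h,\qquad a=A(\xi_1),
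\]
with $\kappa\in H$; the second formula is the definition of $X''$.

\begin{lemma}\label{two}
We have
\begin{equation}\label{du}
du=-(I_1\kappa)^\flat+a\eta_2,\quad A=(I_2\kappa)^\flat+a\eta_1,\quad dm=-h\big((I_3\kappa)^\flat+c\eta_2\big).
\end{equation}
If $\kappa$ vanishes identically, then $h$ and $m$ are constant and $d\eta_s=\omega_s$. A vector field $Z$ on $M'$ with $\theta(Z)=ih$ preserves $\theta$ if and only if $Z=X''$ and $a=0$.
\end{lemma}

\begin{proof}
The formulas are the real and imaginary parts of $X'\hook d\theta=-dh$, together with \eqref{hol}. If $\kappa=0$, then $u$ and $m$ are constant, so $a=c=0$ and $A=0$. Finally,
\[
L_Z\theta=L_Z\theta-iL_{X'}\theta=(Z-X'')\hook(\omega_1+i\omega_2)+(iA(Z)+ah)\theta,
\]
and $A(X'')=0$.
\end{proof}

\subsection{The first two ideals}

From here to the end of Section~\ref{exc}, $M=G$ is a simply connected solvable Lie group with a left invariant qc structure. The right invariant vector fields form a Lie algebra $\lie g$ of symmetries. We recall that connected subgroups of $G$ are closed, and that the corresponding quotients are diffeomorphic to Euclidean spaces.

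A function or tensor is \emph{semi-invariant} if $G$ multiplies it by a character. Two semi-invariant functions with the same character are proportional. We say that $G$ is \emph{of hyperk\"ahler type} if it has a global frame with $d\eta_s=\omega_s$, which $G$ changes by constant scalings and rotations.

\begin{proposition}\label{tri}
Suppose that $G$ is not of hyperk\"ahler type. Then there are $X,X'\in\lie g$ as above, with $h$ and $\sigma=|\kappa|^2$ everywhere positive, such that the following hold.
\begin{enumerate}
\item[(i)] $g$, $\eta_3$, $h$ and $\sigma$ are semi-invariant and $A$ is invariant. The group multiplies $\theta$ by constants, which are positive if $G$ is completely solvable.
\item[(ii)] Put $f=\log\sigma$, $N=\nabla f$, $x_0=g(N,\kappa)$ and $x_s=g(N,I_s\kappa)$. Then $c$, $x_1$ and $|N|^2$ are constant multiples of $\sigma$, with $c\neq0$, and
\begin{equation}\label{key}
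\begin{gathered}
a=0,\qquad \xi_1f=\xi_2f=0,\qquad x_0=x_2=x_3=0,\\
b=cx_1,\qquad B\kappa=-cI_2(N-I_1\kappa).
\end{gathered}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lie a$ be a minimal ideal of $\lie g$ contained in the nilradical. By Lie's theorem, either $\dim\lie a=1$, or $\dim\lie a=2$ and $G$ acts on it by complex scalars, not all real.

Suppose that $\lie a$ has a basis $X,X'$. Each point of $M$ determines the conformal class of the quadratic form $\sum\eta_s^2$ on $\lie a$. As $G$ is transitive, these classes fill a single orbit of a circle group. On the open set where $X\notin H$ and $h>0$, the class has coordinates $(m,h)$. By \eqref{du}, $dm$ and $dh$ are independent wherever $\kappa\ne0$. So $\kappa=0$, the class is constant, and Lemma~\ref{two} shows that $G$ is of hyperk\"ahler type.

Hence $\lie a=\R X$. The set where $X$ is horizontal is invariant, so it is empty. Thus $g$ and $\eta_3$ are semi-invariant. The nilradical has dimension at least $\frac12\dim\lie g$, so it contains an ideal $\lie b\supset\lie a$ such that $\lie b/\lie a$ is a minimal ideal of $\lie g/\lie a$. It acts trivially on $\lie a$ and on $\lie b/\lie a$. There are two cases.

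In the \emph{real case}, $\lie b$ is spanned by $X$ and $X'$. Then $h$ is positive and semi-invariant, and so $\theta$ is semi-invariant with a positive character. This is the only case if $G$ is completely solvable.

In the \emph{complex case}, $\lie b/\lie a$ has a basis $X',Z$ in which $G$ acts by complex scalars. The map $[\theta(X'):\theta(Z)]\colon M\to\mathbb{CP}^1$ is equivariant, and its image is an orbit of a circle group. By \eqref{hol} its differential on $H$ is complex linear for $I_3$, so it has rank $0$ or $2$. The map is therefore constant, and its value is a fixed point of the circle. Changing the sign of $Z$ if necessary, $\theta(Z)=i\theta(X')$. Again $h$ is positive and semi-invariant, and $G$ multiplies $\theta$ by constants. Since $Z$ preserves $\theta$, Lemma~\ref{two} gives $Z=X''$ and $a=0$.

In both cases $\sigma=|\nabla u|^2$ is semi-invariant, with character inverse to that of $g$. It is positive, as otherwise $G$ would be of hyperk\"ahler type. Comparing characters, $c$, $a$, $x_1$ and $|N|^2$ are constant multiples of $\sigma$, and $b$ is a constant multiple of $\sigma^2$. In the real case, $f_j=\xi_jf$ and all the $x_s$ are constant multiples of $\sigma$ too. Since $\lie b$ lies in the nilradical, it preserves $f$. So $f_1=-x_0$, and in the complex case also $f_2=-x_3$.

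We have $X'\hook\rho=-d(ah)$. By Lemma~\ref{one}, the horizontal part of this equation is
\begin{equation}\label{Bk}
B\kappa=-(a+cI_2)(N-I_1\kappa).
\end{equation}
When $a=0$, its $\eta_2$-component gives $b=cx_1$. From $[\xi_j,X']=0$ we get
\begin{equation}\label{br0}
[\xi_1,\kappa]=0,\qquad [\xi_2,\kappa]=-cI_3N-a\kappa.
\end{equation}
Lemma~\ref{one} then yields
\begin{equation}\label{br}
\begin{gathered}
[\xi_1,I_1\kappa]=(I_3B-aI_2)\kappa,\qquad [\xi_1,I_2\kappa]=(aI_1-cI_3)\kappa+\sigma\xi_2,\\
[\xi_2,I_1\kappa]=cI_2N+(cI_3-aI_1)\kappa.
\end{gathered}
\end{equation}
Applying the last bracket to $u$ gives
\begin{equation}\label{asig}
a\sigma=cx_3-ax_1-\sigma f_2.
\end{equation}

Suppose $c=0$. Then $b$ is constant, so it vanishes if $\sigma$ is not constant. If $\sigma$ is constant, then $a=0$ by \eqref{asig}, and again $b=cx_1=0$. Hence $B^2=0$ and $\rho=0$. We can then rotate $\theta$ to make $A=0$, uniquely up to a constant rotation, so $G$ is of hyperk\"ahler type. Thus $c\ne0$.

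In the real case, $[\xi_j,I_s\kappa]f=\xi_jx_s-(I_s\kappa)f_j=f_jx_s-x_sf_j=0$. Using \eqref{Bk}, the three brackets \eqref{br} give
\[
cx_0=0,\qquad ax_1-cx_3+\sigma f_2=0,\qquad cx_3-ax_1=0.
\]
So $x_0=f_1=f_2=0$. Then $a=0$ by \eqref{asig}, and $x_3=0$.

In the complex case, $(f_1^2+f_2^2)/\sigma^2$ is constant. Given a point, replace $X'$ by a combination of $X'$ and $Z$ so that $f_1=0$ there. If $f_2\ne0$ at that point, then $df_2=f_2\,df$ there, and so $[\xi_2,I_1\kappa]f=0$. This gives $cx_3=0$, contradicting $f_2=-x_3$. Hence $f_1=f_2=x_0=x_3=0$ everywhere.

In both cases $0=g(B\kappa,\kappa)=cx_2$, which completes \eqref{key}.
\end{proof}

It remains to study the groups of hyperk\"ahler type, the case $N=0$ and the case $N\neq0$.

\section{Groups of hyperk\"ahler type}\label{hk}

If $G$ is of hyperk\"ahler type, the forms $\omega_s$ are closed and descend to the quotient $U$ of $G$ by the Reeb foliation. They define a hyperk\"ahler structure on $U$ \cite[Lemma 6.8]{Hit}. The group acts transitively on $U$ by homotheties which rotate the complex structures. The qc structure is locally determined by $U$, because the $\eta_s$ are primitives of the $\omega_s$.

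\begin{lemma}\label{gh}
If $U$ is not flat, it is locally the product of a flat space and the metric
\begin{equation}\label{ghm}
z(dx^2+dy^2+dz^2)+z^{-1}(dw+x\,dy)^2.
\end{equation}
\end{lemma}

\begin{proof}
Dividing by the flat de Rham foliation, we may assume that $U$ has no non-zero parallel vector field. We also replace $\lie g$ by its image in the vector fields of $U$. In this proof $\nabla$ is the Levi-Civita connection, and $T^Q=\frac14(T-\sum I_sTI_s)$. We use the standard fact that the Jacobi operators of a hyperk\"ahler metric satisfy $(R(\cdot,Y)Y)^Q=0$.

Define $t>0$ by $|R|=\mathrm{const}\cdot t^{-2}$. It is not constant, since a homogeneous Ricci flat metric is flat \cite{AK}. The group scales $t$ like a length, so we may assume that $N=\nabla t$ is a unit vector. Put $S=\Hess t$ and $\Delta t=\mu/t$, with $\mu$ constant. We compute at a point where $t=1$. Bochner's formula for $t$ gives $|S|^2=\mu$.

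\smallskip
\emph{Step 1: every closed invariant $1$-form is a multiple of $dt/t$.} Otherwise there is a function $\chi$ with invariant differential such that $Z=t\nabla\chi$ is a unit vector orthogonal to $N$. Differentiating $|\nabla\chi|^2=t^{-2}$ and $g(\nabla\chi,N)=0$ gives $\Hess\chi(Z,N)=-1$ and $S(Z,Z)=1$. So $|\Hess\chi|^2\ge2$ and $\mu\ge1$. Since $\Delta\chi$ is a function of $t$, Bochner's formula gives $|\Hess\chi|^2=\frac12\Delta t^{-2}=3-\mu$. Equality must hold throughout, that is, $S=Z\otimes Z$ and $\Hess\chi=-Z\otimes N-N\otimes Z$. Then $\Hess(t\cos\chi)=0$, and the gradient of $t\cos\chi$ is a parallel unit vector field, a contradiction.

It follows that every complex semi-invariant function is a constant multiple of a complex power of $t$.

\smallskip
\emph{Step 2: $S^Q\ge0$ and $\ker S^Q\subset\ker S$.} The Riccati equation gives $\nabla_NS^Q+(S^2)^Q=0$. The eigenvalues of $S^Q$ have the form $\lambda/t$ with $\lambda$ constant. For a unit eigenvector $Y$ we obtain
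\[
\lambda=g((S^2)^QY,Y)=\tfrac14\Big(|SY|^2+\sum|SI_sY|^2\Big).
\]

\smallskip
\emph{Step 3: $\dim U=4$.} The image of $\lie g$ in the Lie algebra $\R\oplus\lie{so}(3)$ of scalings and rotations is abelian, of dimension at most two. Take a minimal ideal in the kernel, with a basis $K_i$ of one or two elements in which $G$ acts conformally. The $K_i$ are triholomorphic Killing fields preserving $t$. By Step 1 we may assume $\sum|K_i|^2=t^{2p}$ for some constant $p$. The functions $\omega_s(K_i,N)$ are linear combinations of complex semi-invariant functions, so they depend only on $t$. Moreover, $\sum_{i,s}\omega_s(K_i,N)^2=qt^{2p}$ for a constant $q\le1$.

Let $K=K_i$. Since $[K,N]=0$, we have $S(K,K)=g(\nabla_NK,K)=\frac12N|K|^2$. The form $k_s=K\hook\omega_s$ is closed, so $L_Nk_s=d(k_s(N))$. Evaluating on $I_sK$ gives
\[
\tfrac12N|K|^2+S(I_sK,I_sK)=\tfrac12N\big(k_s(N)^2\big).
\]
Summing over $s$ and $i$,
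\begin{equation}\label{pq}
4\sum_iS^Q(K_i,K_i)=p(q-2).
\end{equation}
So $p\le0$ by Step 2. On the other hand, $\nabla K_i$ is skew and commutes with the $I_s$. The formula for the Hessian of $|K_i|^2$ gives
\[
p\big(S+(2p-1)dt^2\big)^Q(Y,Y)=\sum_i|\nabla_YK_i|^2.
\]
Since the $K_i$ are not parallel, $p<0$. Hence $S^Q\le0$ on the orthogonal complement of the quaternionic line $\HH N$. By Step 2, $S$ vanishes on this complement. So $\nabla N$ takes values in $\HH N$, and this distribution is parallel. Locally $U$ is a product $U^4\times U'$, and $t$ is a function on $U^4$. The norm of the curvature of $U'$ is a multiple of $t^{-2}$ and is constant along $U^4$, so it vanishes. As there are no parallel vector fields, $U'$ is a point.

\smallskip
\emph{Step 4.} In dimension four, $q=1$ and $S^Q=\mu/4$, so $\mu=-p$ by \eqref{pq}. The field $K_1$ puts the metric in Gibbons--Hawking form \cite{GH}, with harmonic potential $V=|K_1|^{-2}$. By Step 1, $t^{-2p}|K_1|^2$ is a periodic or constant function of $\log t$. Being a harmonic function of $t$, $V$ has the form $\alpha+\beta t^{1-\mu}$ or $\alpha+\beta\log t$. Since $p\ne0$, these descriptions agree only if $V=\beta t^{1-\mu}$ and $1-\mu=-2p$. Thus $\mu=\frac13$ and $V=\beta t^{2/3}$.

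As a function on the Euclidean base $\R^3$, $V$ has squared gradient $V\,V'(t)^2$, which is constant. A harmonic function whose gradient has constant length is affine. After scaling, $V=z$, which is \eqref{ghm}.
\end{proof}

\begin{proposition}\label{phk}
Let $G$ be of hyperk\"ahler type and not flat. Then $G$ is not unimodular, and it is locally equivalent to the group of $\lie r_n^3$. If $G$ is completely solvable, then $\lie g\cong\lie r^3_n$.
\end{proposition}

\begin{proof}
The manifold $U$ is not flat, so Lemma~\ref{gh} applies. Let $x^\alpha$, $\alpha>4$, be Euclidean coordinates on the flat factor. The forms
\begin{equation}\label{cof}
\frac{dz}z,\quad\frac{dx}z,\quad\frac{dy}z,\quad\frac{dw+x\,dy}{z^2},\quad\frac{dx^\alpha}{z^{3/2}},\quad\frac{\eta_s}{z^3}
\end{equation}
satisfy \eqref{r3}, after a constant rotation of $\eta$. This proves the local equivalence. The horizontal lift of $t\nabla t$ is left invariant. Its divergence for the invariant volume form is $1+\mu-(4n+6)\ne0$, so $G$ is not unimodular.

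Suppose that $G$ is completely solvable. Then an element of $\lie g$ which acts skew-symmetrically on an invariant subquotient acts trivially on it. The stabilizer of a point of $U$ preserves $t$, so it acts by isometries, and hence trivially on $U$. It follows that $\lie g$ contains the $\xi_s$, and that $G$ does not rotate them. In the same way, the stabilizer of a point of the four dimensional factor acts trivially on that factor. It acts simply transitively and isometrically on the flat factor, so it acts by translations \cite[Theorem 1.5]{Mil}, and $G$ acts on these translations by scalars. Finally, $K_1$ spans an ideal, so $G$ acts on its moment map $(x,y,z)$ by dilations and translations. Therefore the coframe \eqref{cof} is left invariant.
\end{proof}

\section{The special K\"ahler case}\label{sk}

\begin{proposition}\label{psk}
In the situation of Proposition~\ref{tri}, suppose that $N=0$. Then $G$ is not unimodular, and it is locally equivalent to the group of $\lie g(\lie s)$ for a special K\"ahler Lie algebra $\lie s$. If $G$ is completely solvable, then $\lie g\cong\lie g(\lie s)$ with $\lie s$ normal.
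\end{proposition}

\begin{proof}
Here $g$ is invariant, $c$ is constant and $b=0$, so $B^2=-c^2$. We scale $X$ so that $c=\pm1$. Then $H=H_+\oplus H_-$, where $B=\pm cI_3$ on $H_\pm$, and $I_1$ interchanges the two summands. Choose local unitary coframes $\eps^\alpha$ of $H_+$ and $\phi_\alpha$ of $H_-$, of type $(1,0)$ for $I_3$, such that $\omega_1+i\omega_2=\eps^\alpha\wedge\phi_\alpha$. Then $dA=ic\,\eps^\alpha\wedge\bar\eps^\alpha$. Since $\rho$ and $\hat\omega$ are closed, and $d^2\theta=0$, we have
\begin{gather}
d(\eps^\alpha\wedge\bar\eps^\alpha)=0,\qquad d(\phi_\alpha\wedge\bar\phi_\alpha+c\,\theta\wedge\bar\theta)=0,\label{cl}\\
d\eps^\alpha\wedge\phi_\alpha-\eps^\alpha\wedge d\phi_\alpha=iA\wedge\eps^\alpha\wedge\phi_\alpha+c\,\eps^\alpha\wedge\bar\eps^\alpha\wedge\theta.\label{dO}
\end{gather}
The first equation of \eqref{cl} gives $d\eps\equiv0$ modulo $\eps,\bar\eps$. Reducing \eqref{dO} modulo $\eps$, we then get
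\begin{equation}\label{deps}
d\eps^\alpha=-\pi^\alpha_\beta\wedge\eps^\beta+\Gamma_{\alpha\beta\gamma}\bar\eps^\beta\wedge\phi_\gamma,
\end{equation}
with $\Gamma$ symmetric in $\alpha,\gamma$. By the first equation of \eqref{cl} again, $\Gamma$ is totally symmetric and $\pi$ can be chosen skew-Hermitian. Cartan's lemma applied to \eqref{dO} gives
\[
d\phi_\alpha=\pi^\beta_\alpha\wedge\phi_\beta+iA\wedge\phi_\alpha-c\,\bar\eps^\alpha\wedge\theta+\eps^\beta\wedge\chi_{\alpha\beta},
\]
with $\chi$ a symmetric matrix of $1$-forms. The second equation of \eqref{cl} now says that $\eps^\beta\wedge\chi_{\alpha\beta}\wedge\bar\phi_\alpha=0$. So
\begin{equation}\label{dphi}
d\phi_\alpha=\pi^\beta_\alpha\wedge\phi_\beta+iA\wedge\phi_\alpha-c\,\bar\eps^\alpha\wedge\theta+C_{\alpha\beta\gamma}\eps^\beta\wedge\bar\phi_\gamma,
\end{equation}
with $C$ totally symmetric.

Let $D$ be the covariant differential defined by $\pi$ and $A$. The terms $\theta\wedge\bar\eps\wedge\phi$ and $\bar\theta\wedge\bar\eps\wedge\phi$ in $d^2\eps=0$ give $D_{\xi_1}\Gamma=0$. The terms $\theta\wedge\eps\wedge\bar\phi$ and $\bar\theta\wedge\eps\wedge\bar\phi$ in $d^2\phi=0$ give $D_{\xi_1}C=c\bar\Gamma$. Hence $\xi_1\xi_1|C|^2=2|\Gamma|^2$. But $|C|$ is constant by homogeneity, so $\Gamma=0$.

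Let $\Sigma$ be the leaf space of the invariant foliation $\eps=0$. By \eqref{deps} it is a K\"ahler manifold, on which $G$ acts transitively. We take $\eps$ to be pulled back from $\Sigma$, so that $\pi$ is its Levi-Civita connection. By \eqref{key}, $\kappa\in H_-$, so $A=(I_2\kappa)^\flat$ also descends to $\Sigma$. The equation $d^2\phi=0$ now splits into $DC_{\alpha\beta\gamma}\wedge\eps^\beta\wedge\bar\phi_\gamma=0$ and
\begin{equation}\label{curv}
(d\pi+\pi\wedge\pi)^\beta_\alpha=c(\delta^\beta_\alpha\,\eps^\gamma\wedge\bar\eps^\gamma+\eps^\beta\wedge\bar\eps^\alpha)+C_{\alpha\mu\gamma}\bar C_{\gamma\nu\beta}\,\eps^\mu\wedge\bar\eps^\nu.
\end{equation}
Along a leaf in $M'$, the forms $\theta$ and $\phi_\alpha$ are closed and define holomorphic coordinates. By the first equation, $C$ is antiholomorphic in these coordinates. Its norm is constant, so it is constant along the leaves and descends to $\Sigma$.

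If $c=1$, then \eqref{curv} shows that $\Sigma$ has positive Ricci curvature. This contradicts Myers' theorem, as $\Sigma$ is homogeneous and noncompact. So $c=-1$, and the equations \eqref{gs} hold with $\eta_0=\eta_3+\frac12A$. The invariant form $A\wedge(dA)^{n-1}\wedge(d\eta_0)^{n+1}\wedge\eta_0$ has a volume form as its differential, so $G$ is not unimodular.

Let $\lie g'$ be the image of $\lie g$ in the Killing fields of $\Sigma$. Its isotropy algebra acts faithfully by skew endomorphisms, while $[\lie g',\lie g']$ acts nilpotently. So the isotropy has a complement $\lie s\supset[\lie g',\lie g']$, which is an ideal acting simply transitively. Take $\eps$ invariant under $\lie s$. By Proposition~\ref{tri}(i), $A$ is invariant, and $C$ is invariant up to constant phases. If $C\ne0$, its phase is a function on $\Sigma$ with invariant differential. Rotating $\theta$ by minus half of this function makes $C$ constant and keeps $A$ invariant. Then \eqref{gs} has constant coefficients, which proves the local equivalence.

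If $G$ is completely solvable, the isotropy of $\lie g'$ is trivial and $\theta$ is invariant. The whole coframe is then left invariant, so $\lie g\cong\lie g(\lie s)$.
\end{proof}

To pass from solvable to normal $\lie s$ we use the structure theory of Einstein solvmanifolds, due to Heber \cite{Heb} and Lauret. In the form of \cite[Theorem 4.8]{Lau}, it says the following. In a solvable metric Lie algebra which is Einstein with negative scalar curvature, the orthogonal complement $\lie a$ of the nilradical is abelian. Moreover, for $y\in\lie a$ the operator $\ad y$ is normal and its transpose is a derivation.

\begin{lemma}\label{normal}
For every special K\"ahler Lie algebra $\lie s$, the group of $\lie g(\lie s)$ is locally equivalent to a completely solvable qc Lie group.
\end{lemma}

\begin{proof}
Extend $\lie g(\lie s)$ to a Lie algebra $\hat{\lie g}$ by adjoining a closed form $\delta$, and adding $\delta\wedge\theta$, $\delta\wedge\phi_\alpha$, $2\delta\wedge\eta_0$ to the right hand sides of \eqref{gs}. With $A'=A-2\eta_0$ we have
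\begin{align*}
d\theta-iA'\wedge\theta&=\eps^\alpha\wedge\phi_\alpha+(\delta+2i\eta_0)\wedge\theta,\\
dA'-4\eta_1\wedge\eta_2&=-2\big(\tfrac i2\eps^\alpha\wedge\bar\eps^\alpha+\tfrac i2\phi_\alpha\wedge\bar\phi_\alpha+2\delta\wedge\eta_0+\eta_1\wedge\eta_2\big).
\end{align*}
These are the structure equations of a quaternionic K\"ahler metric of negative scalar curvature, with unitary coframe $\eps^\alpha,\phi_\alpha,\theta,\delta+2i\eta_0$. It is the c-map metric of \cite{FS}, and it is Einstein. The nilradical $\lie n$ of $\hat{\lie g}$ is contained in $\ker\delta=\lie g(\lie s)$.

For $y\in\lie a\cap\lie g(\lie s)$, let $D_y$ be the skew part of $\ad y$. It is a derivation which vanishes on $\lie a$. Since $\ad y$ is normal, $D_y$ preserves every ideal and commutes with $\ad\lie a$. The ideals include $\ker\delta$ and the line dual to $\eta_0$, so $D_y$ fixes $\delta$ and $\eta_0$. It generates isometries, so it preserves the quaternionic structure. It therefore fixes the complex structure which pairs $\delta$ with $\eta_0$, and it rotates $\theta$ and the right hand side of the first equation by the same constant. That equation then shows that $D_y$ fixes $A'$.

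Hence $D_y$ is a derivation of $\lie g(\lie s)$ preserving $H$. The elements $y-D_y$, together with $\lie n$, span a completely solvable algebra of symmetries which acts locally simply transitively.
\end{proof}

\section{The exceptional case}\label{exc}

We keep the notation of Proposition~\ref{tri} and assume $N\ne0$. Define constants
\[
x=x_1/c,\qquad \nu=|N|^2/c\neq0,\qquad l=(1-2x)/3.
\]
Since $\nabla c=cN$ and $\nabla b=2bN$, Lemma~\ref{one}(iii) gives
\begin{equation}\label{BN}
BN=-lcI_3N.
\end{equation}
The operator $I_2B$ is symmetric. Computing $g(I_2B\kappa,N)$ from \eqref{key} and from \eqref{BN} gives $\nu=x(l+1)$.

\begin{lemma}\label{l3}
We have $l=3$, and hence $x=-4$ and $\nu=-16$.
\end{lemma}

\begin{proof}
On $M'$ consider the vector fields $y_j=\xi_j/c$, $z=N/c$, $z_s=I_sz$ and $w_j=z_j+xy_j$, where $j=1,2$. By \eqref{key}, $A(z_3)=x$, while $A$ vanishes on $y_j,z,z_j$; and $c$ is constant along $y_j$ and $z_s$. Since $\xi_jf=0$, we have $\cL_1N=-I_2BN$ and $\cL_2N=I_1BN$. Lemma~\ref{one} and \eqref{BN} give
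\begin{gather*}
[y_1,y_2]=-z_3,\qquad [y_j,z]=lz_j+\nu y_j,\qquad [y_1,z_1]=[y_2,z_2]=0,\\
[y_2,z_1]=-[y_1,z_2]=(l+1)z_3,\qquad [y_1,z_3]=w_2,\qquad [y_2,z_3]=-w_1.
\end{gather*}
Note that $l+1+x=\frac12(3-l)$ and $l(l+1)+\nu=\frac12(1-l^2)$. In particular, $[y_1,w_2]=-\frac12(3-l)z_3$. The Jacobi identity for $y_1,y_2$ and one of $z,z_1,z_2$ gives
\[
[z,z_3]=(l^2-1)z_3,\qquad [z_1,z_3]=(l+1)w_2,\qquad [z_2,z_3]=-(l+1)w_1.
\]
For $(y_1,z,z_3)$ it gives $[z,w_2]=\frac32(l^2-1)w_2$. For $(y_1,z,w_2)$ it then gives
\begin{equation}\label{last}
l\,[z_1,w_2]=(l+1)(2l-1)[y_1,w_2].
\end{equation}
We apply $A$ to this equation. By Lemma~\ref{one}, $\rho(z_1,z_2)=(l+1)\nu$ and $\rho(z_1,y_2)=\nu$. So
\[
A([z_1,w_2])=-\rho(z_1,w_2)=-\tfrac12(3-l)\nu,\qquad A([y_1,w_2])=-\tfrac12(3-l)x.
\]
As $\nu=x(l+1)\ne0$, we obtain $(3-l)(1-l)=0$.

If $l=1$, then $x=-1$, and the above formulas give
\[
[w_1,w_2]=-z_3,\qquad [w_2,z_3]=-w_1,\qquad [z_3,w_1]=-w_2.
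\]
These fields have constant length for an invariant Riemannian metric on $M'$, so they are complete. They integrate to an action of $\mathrm{SU}(2)$, in which the circle generated by $z_3$ has no fixed point. But $M'$ is diffeomorphic to $\R^{4n+2}$, and by Smith theory every smooth circle action on a Euclidean space has a fixed point \cite{Bre}. Hence $l=3$.
\end{proof}

\begin{lemma}\label{null}
We have $c=-\sigma$ and $N=4I_1\kappa$, and the form $X''\hook\hat\omega$ is closed.
\end{lemma}

\begin{proof}
By Lemma~\ref{two}, $X''$ preserves $\theta$. Hence it preserves $H$, the restrictions of $\omega_1,\omega_2$ to $H$, and $I_3$. It preserves $c$ by \eqref{key}. From Lemma~\ref{one}, \eqref{key} and \eqref{br0} we get
\[
[\xi_1,I_3\kappa]=cI_3N=-[\xi_1,\xi_2],\qquad [\xi_2,I_3\kappa]=0,
\]
so $[\xi_j,X'']=0$. Therefore $X''$ commutes with $[\xi_1,\xi_2]=-cI_3N$, and so with $N$. The field $X'$ commutes with $X''$ and with $N$.

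The form $N\hook\hat\omega=(I_3N)^\flat$ vanishes on $X'$ and $X''$, because $x_0=x_3=0$. It follows that
\[
N\big(h^2(\sigma+c)\big)=N\big(\hat\omega(X',X'')\big)=d(N\hook\hat\omega)(X',X'')=0.
\]
Now $\sigma+c$ is a constant multiple of $\sigma$, and $N\log(h^2\sigma)=c(\nu-2x)=-8c\neq0$. Hence $c=-\sigma$. Then $g(N,I_1\kappa)=4\sigma$ and $|N|^2=16\sigma$. This is the case of equality in the Cauchy--Schwarz inequality, so $N=4I_1\kappa$.

The closed form $\Psi=L_{X''}\hat\omega=L_{X''}\omega_3$ is horizontal and $I_3$-invariant. We have $X'\hook\Psi=d(\hat\omega(X',X''))=0$. So $\kappa$ and $I_3\kappa$ lie in the kernel of $\Psi$, which gives $X''\hook\Psi=0$ and $L_{X''}\Psi=0$. The flow of $X''$ at time $r$ thus pulls $\omega_3$ back to $\omega_3+r\Psi$. It preserves $\omega_3^{2n}=\omega_1^{2n}$, so all the eigenvalues of the Hermitian form $\Psi$ vanish. Hence $d(X''\hook\hat\omega)=\Psi=0$.
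\end{proof}

\begin{proposition}\label{pexc}
If $N\ne0$, then $G$ is not unimodular, and it is locally equivalent to the group of $\lie r_n^4$. If $G$ is completely solvable, then $\lie g\cong\lie r^4_n$.
\end{proposition}

\begin{proof}
Recall that $A=(I_2\kappa)^\flat$, and put
\[
\tau=(I_1\kappa)^\flat,\quad \zeta=\kappa^\flat+i(I_3\kappa)^\flat-\sigma\theta,\quad \psi=\sigma\theta-\tfrac12\zeta,\quad \psi_0=\sigma\eta_3+\tfrac12A.
\]
Then $\tau=-du=\frac14df$. The form $h\zeta=-X''\hook\hat\omega+iX'\hook\hat\omega$ is closed, so $d\zeta=\tau\wedge\zeta$. The common kernel $\cW$ of $\tau,A,\zeta,\psi,\psi_0$ is the orthogonal complement of $\HH\kappa$ in $H$. On $\cW$ define
\[
\Omega=\sigma(\omega_1+i\omega_2),\qquad \varpi_\pm=\tfrac12\sigma\,g\big((I_3\pm B/c)\cdot,\cdot\big),
\]
and extend these forms by zero on $\HH\kappa$ and on the $\xi_s$. We have $B\kappa=3cI_3\kappa$, $\nabla c=4cI_1\kappa$ and $b=-4\sigma^2$. Substituting in Lemma~\ref{one} and \eqref{str} gives
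\begin{equation}\label{pre}
\begin{aligned}
dA&=2\tau\wedge A-2i\zeta\wedge\bar\zeta-2\varpi_+,\\
d\psi&=3\tau\wedge\psi-iA\wedge\zeta+\Omega,\\
d\psi_0&=4\tau\wedge\psi_0+\im(\bar\zeta\wedge\psi)+\varpi_-.
\end{aligned}
\end{equation}

Consider the left invariant field $E=I_1\kappa/\sigma$. It has $\tau(E)=1$ and annihilates $\zeta,A,\psi,\psi_0$. So $L_E$ multiplies these four forms by $1,2,3,4$ respectively, and the flow of $E$ preserves $\cW$. By \eqref{pre}, $L_E$ multiplies $\varpi_+,\Omega,\varpi_-$ by $2,3,4$. Hence $e^{3r}\Omega$ and $e^{2r}\varpi_++e^{4r}\varpi_-$ define a quaternionic Hermitian structure on $\cW$ for every $r$. The eigenvalues of $\varpi_+$ with respect to $\varpi_++\varpi_-$ come in pairs $\lambda,1-\lambda$, because $I_3B$ anticommutes with $I_1$. Comparing volume forms, the product over these pairs satisfies
\[
\prod\big(1+\lambda(1-\lambda)(e^r-e^{-r})^2\big)=1\quad\text{for all }r.
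\]
So every $\lambda$ is $0$ or $1$. Thus $\cW=H_+\oplus H_-$, and $\varpi_\pm$ is the K\"ahler form of $\sigma g$ on $H_\pm$.

We obtain a left invariant splitting $\ker\tau=E_1\oplus E_2\oplus E_3\oplus E_4$. Here $E_1$ is the sum of $H_+$ and the plane dual to $\zeta$, $E_2$ is the sum of $H_-$ and the line dual to $A$, and $E_3,E_4$ are dual to $\psi,\psi_0$. Each $E_j$ has a left invariant metric whose lengths the flow of $E$ multiplies by $e^{jr}$. So $\ad E$ acts on $E_j$ as $-j$ plus a skew endomorphism. Therefore $G$ is not unimodular, and $\ker\tau$ is a graded nilpotent ideal, equal to the derived algebra. The corresponding subgroup $G_0$ preserves $\zeta$ and $\psi$, since $G$ acts on them through a character.

On $G_0$ choose left invariant unitary coframes $\eps^\alpha$ of $H_+$ and $\phi_\alpha$ of $H_-$ with $\Omega=\eps^\alpha\wedge\phi_\alpha$. Extend them to $G$ so that they annihilate $E$ and satisfy $L_E\eps^\alpha=\eps^\alpha$ and $L_E\phi_\alpha=2\phi_\alpha$. The grading forces
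\[
d\eps^\alpha=\tau\wedge\eps^\alpha,\qquad d\phi_\alpha=2\tau\wedge\phi_\alpha+q_\alpha,
\]
where $q_\alpha$ is quadratic in $\zeta,\eps^\beta$ and their conjugates. Differentiating the last equation of \eqref{pre} gives $d\varpi_-=4\tau\wedge\varpi_-+\im(\bar\zeta\wedge\Omega)$. Since $\varpi_-=\frac i2\phi_\alpha\wedge\bar\phi_\alpha$, the coefficient of $\bar\phi_\alpha$ shows that $q_\alpha=\zeta\wedge\bar\eps^\alpha$. So the coframe satisfies \eqref{r4}, and $H$ is as stated there.

If $G$ is completely solvable, then $\zeta$ and $\psi$ are left invariant and the skew parts of $\ad E$ vanish. The whole coframe is then left invariant.
\end{proof}

\section{Classification}\label{class}

We first deal with the flat case.

\begin{lemma}\label{flat}
The flat completely solvable qc Lie algebras are $\lie q_n$ and $\lie r^2_n$.
\end{lemma}

\begin{proof}
The local symmetries of the flat structure form the algebra $\lie{sp}(n+1,1)$, acting on $S^{4n+3}$ \cite{Biq,CS}. So $\lie g$ is a subalgebra with an open orbit in the sphere. It is solvable and too large to be compact, so it fixes a point of the sphere. Hence
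\[
\lie g\subset(\lie{sp}(n)\oplus\lie{sp}(1)\oplus\R)\ltimes\lie q_n,
\]
where $\R$ acts by dilations. The projection $\lie t$ of $\lie g$ to $\lie{sp}(n)\oplus\lie{sp}(1)$ is abelian, say of dimension $d$. Then $\lie g\cap\lie q_n$ has codimension at most $d+1$ in $\lie q_n$. Since $\ad\lie g$ has real eigenvalues, $\lie t$ acts trivially on the associated graded subspace of $\HH^n\oplus\im\HH$. If $d>0$, however, the subspace fixed by $\lie t$ has codimension at least $\max(2d,4)>d+1$. So $d=0$.

Thus either $\lie g=\lie q_n$, or $\lie g$ is conjugate to the sum of the dilations and a subalgebra of codimension one in $\lie q_n$. Such a subalgebra is the preimage of a hyperplane of $\HH^n$. The open orbits are the two corresponding half-spaces, and $\mathrm{Sp}(n)$ is transitive on half-spaces. On $\{x^1>0\}$ the invariant coframe $dx^\alpha/x^1$, $\eta_s/(x^1)^2$ satisfies \eqref{r2}.
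\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
A direct check shows that \eqref{r2}, \eqref{r3} and \eqref{r4} satisfy $d^2=0$ and define completely solvable algebras. Each algebra in the list carries a qc structure satisfying \eqref{reeb}, because a suitable frame satisfies \eqref{str}:
\begin{itemize}
\item For $\lie r^2_n$ and $\lie r_n^3$, the form $e^1$ is closed, and a rescaling of $\eta$ gives $d\eta_s=\omega_s$.
\item For $\lie g(\lie s)$, take $\eta_3=\eta_0-\frac12A$; then $c=-1$.
\item For $\lie r_n^4$, choose $\sigma$ with $d\log\sigma=4\tau$, and put $\sigma\theta=\psi+\frac12\zeta$ and $\sigma\eta_3=\psi_0-\frac12A$. With $\eps^0=\zeta+\sigma\theta$ and $\phi_0=\tau+iA$, equations \eqref{r4} give \eqref{str} with $c=-\sigma$, where $\eps^\alpha,\phi_\alpha$, $0\le\alpha<n$, is a unitary coframe for $\sigma g$.
\end{itemize}

Conversely, a completely solvable qc Lie algebra is in the list by Lemma~\ref{flat} if it is flat. Otherwise it is in the list by Propositions~\ref{tri}, \ref{phk}, \ref{psk} and \ref{pexc}.

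The algebra $\lie q_n$ is nilpotent. The algebras $\lie g(\lie s)$ are not unimodular and have non-trivial centre. The algebra $\lie r^k_n$ has trivial centre and a $k$-step nilradical. So the five types are distinct, and by Lemma~\ref{flat} only the first two are flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $M$ is not flat. Then the qc conformal curvature $W^{qc}$ of \cite{IV} vanishes nowhere, and there is a unique metric $g$ on $H$ with $|W^{qc}|=1$. Declaring the Reeb fields orthonormal and orthogonal to $H$, we get a Riemannian metric preserved by all automorphisms.

Let $\lie g$ be a transitive solvable algebra of symmetries. Its isotropy acts faithfully by skew endomorphisms, so it meets $[\lie g,\lie g]$ trivially. A complement of the isotropy containing $[\lie g,\lie g]$ is an ideal which acts locally simply transitively. So $M$ is locally equivalent to a simply connected solvable qc Lie group. The result now follows from Propositions~\ref{tri}, \ref{phk}, \ref{psk} and \ref{pexc}, together with Lemma~\ref{normal} and Theorem~\ref{main1}.
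\end{proof}

The first statement of Corollary~\ref{cor} follows from Theorem~\ref{main1}. The second holds because Propositions~\ref{phk}, \ref{psk} and \ref{pexc} exclude unimodular groups, and a group with a lattice is unimodular. The third is proved in the next section.

\section{The seven dimensional examples}\label{seven}

Let $n=1$, and let $\lie s$ be special K\"ahler. Since $dA\neq0$, $\lie s$ is not abelian. We can write $\eps=e^1+ie^2$ with $de^1=0$ and $de^2=\lambda e^{12}$, $\lambda>0$. Then $\pi=i\lambda e^2$, and $A=\mu e^1-(2/\lambda)e^2$ for some $\mu\in\R$. The condition $d^2=0$ in \eqref{gs} becomes
\[
\lambda^2=4-2|C|^2,\qquad C(3\pi+2iA)=0.
\]
If $C=0$, then $\lambda=2$. On the Heisenberg ideal modulo its centre, $\ad e_1$ has eigenvalues $\pm1\pm i\mu$, so $\lie s$ is normal exactly when $\mu=0$. If $C\neq0$, then $\mu=0$ and $\lambda^2=|C|^2=4/3$, and a constant rotation of $\theta$ makes $C$ positive. So there are two normal special K\"ahler algebras; they are the two structures on the hyperbolic plane discussed in \cite{MS}.

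The resulting algebras $\lie g(\lie s)$ are the non-isomorphic algebras $\lie g_1$ and $\lie g_2$ of \cite{CFS}. The corresponding Alekseevsky spaces are $\mathrm{SU}(2,2)/\mathrm S(\mathrm U(2)\times\mathrm U(2))$ and $\mathrm G_2^*/\mathrm{SO}(4)$. The complete list in dimension seven is therefore
\[
\lie q_1,\qquad \lie g_1,\qquad \lie g_2,\qquad \lie r_1^2,\qquad \lie r_1^3,\qquad \lie r_1^4,
\]
which finishes the proof of Corollary~\ref{cor}.

It is easy to see directly that the list in \cite[Proposition 3.1]{CFS} has to be enlarged. In $\lie r^2_1$ put $f^1=e^1$ and $f^{1+s}=e^{1+s}-2\eta_s$. Then
\[
d\eta_1=f^{12}+f^{34}+2f^3\wedge\eta_3-2f^4\wedge\eta_2+4\eta_2\wedge\eta_3,
\]
and similarly for the cyclic permutations. So $f^1,\dots,f^4,\eta_1,\eta_2,\eta_3$ is an adapted coframe in the sense of \cite{CFS}. The spans $V^k$ of the first $k$ forms among $e^1,\dots,e^4,\eta_1,\eta_2,\eta_3$ satisfy $dV^k\subset\Lambda^2V^k$. Yet $f^4\notin V^6$, contrary to \cite[Lemma 2.5]{CFS}. This does not affect the main theorem of that paper, which rests only on the examples $\lie g_1$ and $\lie g_2$.

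\end{document}
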